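\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{convention}[theorem]{Convention}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bl}[2]{\langle #1,#2\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\Hom}{Hom}
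\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}

\title[Noncommutative Del Pezzo Surfaces]{Noncommutative Del Pezzo Surfaces of Degree at Least Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
De Thanhoffer de Volcsey and Presotto attached to each morphism $\PP^1\to\PP^1$ of degree 4 a noncommutative surface of degree 5 with a full strong exceptional sequence, whose Euler form is not that of a commutative Del Pezzo surface. We prove that \emph{every} noncommutative Del Pezzo surface of degree at least 5 without orbifold points has a full strong exceptional sequence, and that this fails in degree 4. We deduce that their surfaces are the only noncommutative Del Pezzo surfaces with that Euler form, and we determine all exceptional sequences on them. We assume neither an exceptional object, nor an anticanonical curve, nor finiteness over a centre, and the characteristic is arbitrary.
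\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Statement of Results}

In \cite{TV}, de Thanhoffer de Volcsey and Van den Bergh determine the Gram matrices which are numerically allowed for a full exceptional sequence of length 4 on a surface. They also attach to each of them a degree $\delta$, which plays the role of $K^2$.

\begin{theorem*}[{\cite[Theorem A and \S1]{TV}}]
Let $\Lambda$ be a lattice of rank 4 with an exceptional basis and a unipotent Serre automorphism. Up to mutations and sign changes, the Gram matrix of this basis is exactly one of
\[
\begin{bmatrix}1&2&2&4\\0&1&0&2\\0&0&1&2\\0&0&0&1\end{bmatrix},
\qquad
\begin{bmatrix}1&n&2n&n\\0&1&3&3\\0&0&1&3\\0&0&0&1\end{bmatrix}\quad(n\ge0).
\]
The degrees are $8$ and $9-n^2$ respectively.
\end{theorem*}

Four of these have positive degree, and three of the four come from $\PP^1\times\PP^1$, $\PP^2\sqcup\mathrm{pt}$ and $\mathbb F_1$. The remaining one has degree 5 and is equivalent to
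\begin{equation}\label{eq:M}
M=\begin{bmatrix}1&2&1&5\\0&1&0&4\\0&0&1&2\\0&0&0&1\end{bmatrix}.
\end{equation}
We call it the \emph{fourth type}. De Thanhoffer de Volcsey and Presotto \cite{TP} realized it by adapting the noncommutative $\PP^1$-bundles of \cite{VdB}. For $f:\PP^1\to\PP^1$ of degree 4, let $\cC_f$ be the category of noetherian objects in $\Proj\mathbb S({}_f\cO_{\mathrm{Id}})$. Their main theorem says that
\begin{equation}\label{eq:std}
\big(\Pi_1^*\cO,\ \Pi_1^*\cO(1),\ \Pi_0^*\cO,\ \Pi_0^*\cO(1)\big)
\end{equation}
is a full strong exceptional sequence in $D^b(\cC_f)$ with Gram matrix $M$. Later Belmans and Presotto \cite{BP} realized every $n\ge2$ by maximal orders on $\mathbb F_1$, and Belmans, Presotto and Van den Bergh \cite{BPV} compared the two constructions for $n=2$, in characteristic different from 2 and 3.

In these papers the exceptional sequence comes from the construction of the surface. We show that the numerical data force both the sequence and the construction. By a \emph{noncommutative Del Pezzo surface} we mean a noetherian abelian category with two-dimensional Serre duality, whose numerical Grothendieck group $\Lambda$ is of surface type in the sense of \cite{TV}, and whose anticanonical functor is numerically ample (Definition \ref{def:dp}). It has \emph{no orbifold points} if its zero-dimensional objects are numerically multiples of a point (Definition \ref{def:orb}). Unlike the definition of a noncommutative Fano variety in \cite{LO}, ours does not ask for an exceptional object.

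\begin{theorem*}[see \ref{cor:five} and \ref{prop:four}]
Every noncommutative Del Pezzo surface of degree $\delta\ge5$ without orbifold points has a full strong exceptional sequence. In degree 4 there are such surfaces with no full exceptional sequence.
\end{theorem*}

For the fourth type, orbifold points cannot occur, and we obtain the converse of the main theorem of \cite{TP} with no further hypothesis.

\begin{theorem*}[see \ref{thm:fourth}]
The noncommutative Del Pezzo surfaces whose numerical Grothendieck group is of the fourth type are, up to equivalence, exactly the categories $\cC_f$. Every exceptional sequence in $D^b(\cC_f)$ extends to a full one, and every full one is obtained from \eqref{eq:std} by mutations and shifts.
\end{theorem*}

These surfaces are also the only exceptions to Noether's formula in degree at least 5.

\begin{theorem*}[see \ref{thm:noether}]
A noncommutative Del Pezzo surface of degree $\delta\ge5$ without orbifold points either satisfies $\delta+\rk\Lambda=12$ or is equivalent to some $\cC_f$.
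\end{theorem*}

We do not classify the surfaces which satisfy Noether's formula. Nor do we treat surfaces with orbifold points, or the types $n\ge3$, which are not Del Pezzo.

The proof has two main steps. In Section \ref{sec:exc} we find one exceptional object $E$. This is a variant of Mumford's derivation of Kodaira vanishing from Bogomolov's inequality (see \cite{Reid}), applied to an object of minimal discriminant, as is customary in tilt stability \cite{BMT}. In Section \ref{sec:full} we show that $E^\perp$ is the derived category of a quiver as soon as $\delta\rk(E)^2\ge5$. This is an analogue of a theorem of H\"ubner and Lenzing on weighted projective lines \cite{HL}. Our treatment of rigid objects follows Mukai \cite{Mukai} and Kuleshov and Orlov \cite{KO}, who classified the exceptional sequences on commutative Del Pezzo surfaces. A counting argument replaces their restriction to an anticanonical curve.

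\section{Noncommutative Del Pezzo Surfaces}

\subsection{Definitions and the Riemann--Roch Formula}

\begin{convention}
The field $\kk$ is algebraically closed, of any characteristic. We let $\cC$ be a noetherian $\kk$-linear abelian category such that $\cD=D^b(\cC)$ is $\Ext$-finite. We write $\bl--$ for the Euler form, and $\hom$, $\ext^i$ for the dimensions of $\Hom$, $\Ext^i$.
\end{convention}

We put $E^\perp=\{X:\Hom^\bullet(E,X)=0\}$ and define ${}^\perp E$ dually. For $E$ exceptional, $L_EX$ is the cone of $\Hom^\bullet(E,X)\otimes E\to X$, and $L_E:{}^\perp E\to E^\perp$ is an equivalence. We use the basic facts on mutations, admissible subcategories and Serre functors from \cite{BK}. We also use that two hearts of bounded t-structures are equal if one contains the other.

\begin{definition}\label{def:dp}
The category $\cC$ is a \emph{noncommutative Del Pezzo surface} if the following conditions hold.
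\begin{itemize}
\item[(D1)] $\cD$ has a Serre functor $S$, and $S[-2]$ maps $\cC$ onto itself. We write $X(n)=S^{-n}X[2n]$.
\item[(D2)] The group $\Lambda=K_0(\cC)/\operatorname{rad}\bl--$ is finitely generated, and the automorphism $s$ of $\Lambda$ induced by $S$ is unipotent with $\rk(s-1)\le2$.
\item[(D3)] There is an object $\sO\in\cC$ such that the polynomial $\bl{\sO}{\sO(n)}$ has degree 2, and such that for each nonzero $F\in\cC$ we have $\bl{\sO}{F(n)}>0$ for $n\gg0$.
\end{itemize}
\end{definition}

The positivity in (D3) is a numerical consequence of ampleness in the sense of \cite{AZ} together with Serre vanishing. By (D1) we have
\[
\Ext^i(F,G)^*\cong\Ext^{2-i}(G,F(-1)),
\]
so $\Ext^i$ vanishes on $\cC$ for $i>2$.

Condition (D3) gives $(s-1)^2\ne0$, so $\Lambda$ is of surface* type in the sense of \cite{TV}. By \cite[\S3]{TV} there are homomorphisms $r,d:\Lambda\to\Z$, with $r$ surjective, and an integer $\delta\ne0$ such that
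\begin{equation}\label{eq:skew}
\begin{gathered}
\{v,w\}:=\bl vw-\bl wv=r(v)d(w)-r(w)d(v),\\
r(v(1))=r(v),\qquad d(v(1))=d(v)+\delta r(v).
\end{gathered}
\end{equation}
(Our $d$ is the negative of theirs.) We call $r$ the \emph{rank} and $\delta$ the \emph{degree} of $\cC$. These equations determine $(r,d)$ up to a common sign and up to adding a multiple of $r$ to $d$. Since $\bl v{w(n)}-\bl v{w(n-1)}=\{v,w(n)\}$, we get
\begin{equation}\label{eq:RR}
\bl v{w(n)}=\bl vw+n\{v,w\}+\tfrac12n(n+1)\,\delta\,r(v)r(w).
\end{equation}
So (D3) gives $\delta>0$ and $r(\sO)\ne0$. We fix the sign by $r(\sO)>0$. For nonzero $F\in\cC$, the first nonzero entry of $(r(F),d(F),\bl{\sO}F)$ then exists and is positive. We say that $F$ has \emph{dimension} $2$, $1$ or $0$ according to the position of this entry.

\begin{definition}\label{def:orb}
The surface $\cC$ has \emph{no orbifold points} if $\bl vF=0$ whenever $r(v)=0$ and $F\in\cC$ has dimension $0$.
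\end{definition}

This holds for a commutative Del Pezzo surface and fails for the stack $\PP(1,1,2)$. It implies that
\begin{equation}\label{eq:points}
\bl FF=0\quad\text{and}\quad\bl vF>0\qquad\text{if }\dim F=0\text{ and }r(v)>0.
\end{equation}

\subsection{Stability}

\begin{convention}
Until the end of Section \ref{sec:full}, $\cC$ is a noncommutative Del Pezzo surface without orbifold points.
\end{convention}

By \eqref{eq:RR} and \eqref{eq:points}, any object of positive rank can serve as $\sO$ in (D3). We choose $\sO$ of minimal positive rank and without nonzero subobjects of rank zero.

For $F\ne0$, let $p_F(t)$ be the monic multiple of the polynomial $\bl{\sO}{F(t)}$. Write $F\prec G$ if $\dim F>\dim G$, or if the dimensions agree and $p_F(t)<p_G(t)$ for $t\gg0$. Write $F\preceq G$ if $F\prec G$ or $p_F=p_G$. For an exact sequence $0\to A\to F\to B\to0$ of nonzero objects, either $A\prec F\prec B$, or $A\succ F\succ B$, or $p_A=p_F=p_B$. We call $F$ \emph{stable} if $A\prec F$ for all $0\ne A\subsetneq F$. For example, $\sO$ is stable.

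There is no infinite chain $F_1\supsetneq F_2\supsetneq\cdots$ with $F_1\preceq F_2\preceq\cdots$. Indeed, the leading term of $\bl{\sO}{F_i(t)}$ eventually becomes constant, and from then on $F_{i+1}\prec F_i$. Since $\cC$ is noetherian, the results of \cite{Rudakov} apply. Every $F$ has a finite filtration with stable quotients $F_1\succeq\dots\succeq F_m$, where $F_1\subset F$. These \emph{factors} are unique up to order. If $U,U'$ are stable and $U\succeq U'$, then every nonzero map $U\to U'$ is an isomorphism. Twisting preserves $\prec$ and stability, and $F(-1)\prec F$ if $\dim F>0$.

\begin{lemma}\label{lem:isotypic}
Let $U$ be stable, and let all factors of $F$ be $\preceq U$. Let $A\subset F$ be maximal among the subobjects which are iterated extensions of copies of $U$. Then all factors of $F/A$ are $\preceq U$, and $\Hom(U,F/A)=0$.
\end{lemma}
\begin{proof}
A subobject $\succ U$ of $F/A$ would have a preimage $\succ U$ in $F$. This proves the first claim. Proper nonzero quotients of $U$ are $\succ U$, so a nonzero map $U\to F/A$ would be injective. This contradicts the maximality of $A$.
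\end{proof}

The \emph{slope} of $F$ is $\mu(F)=d(F)/(\delta r(F))$, with $\mu(F)=\infty$ if $r(F)=0$. By \eqref{eq:RR} there is a rational constant $c$ such that
\[
p_F(t)=(t+c+\mu(F))^2-\Delta(F)\qquad\text{if }r(F)>0.
\]
This defines the \emph{discriminant} $\Delta(F)$. We have $\mu(F(1))=\mu(F)+1$ and $\Delta(F(1))=\Delta(F)$, and $\mu(F)<\mu(G)$ implies $F\prec G$. Moreover
\begin{equation}\label{eq:additive}
r(F)\,p_F(t)=\frac{2}{\delta r(\sO)}\bl{\sO}{F(t)}.
\end{equation}
Hence $r(\mu^2-\Delta)$ is additive, and the rational numbers $r(F)^2\Delta(F)$ have a common denominator.

\section{Exceptional Objects}\label{sec:exc}

This section proves the following theorem, which holds in every degree.

\begin{theorem}\label{thm:exc}
\begin{enumerate}
\item $\cC$ contains an exceptional object of positive rank.
\item Every exceptional object of $\cD$ is a shift of a stable object of positive dimension.
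\item If $(A,B)$ is an exceptional pair in $\cC$, then $\Hom^\bullet(A,B)$ is concentrated in degree $0$ or in degree $1$.
\item Exceptional objects of $\cC$ with the same class in $\Lambda$ are isomorphic.
\end{enumerate}
\end{theorem}

\subsection{Existence}
We start with a weak Bogomolov inequality, in the manner of \cite{DL}.

\begin{lemma}\label{lem:bog}
If $F$ is stable of positive rank, then $\Delta(F)\ge-2$.
\end{lemma}
\begin{proof}
After a twist we have $\sO(-1)\prec F\preceq\sO$. Then $\hom(\sO,F)\le1$ and $\ext^2(\sO,F)=\hom(F,\sO(-1))=0$. So $\bl{\sO}F\le1$, and \eqref{eq:additive} gives $-\Delta(F)\le p_F(0)\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exc}(1)]
Let $\Delta_0$ be the infimum of $\Delta$ over the stable objects of positive rank. Choose $\Delta_1\in\mathbb Q$ with $\Delta_1<\Delta_0<\Delta_1+\frac14$, and put $h(F)=\Delta(F)-\Delta_1$. On these objects $r^2h$ takes positive values with a common denominator. Among those with $h<\frac14$ we may therefore choose one, $E$, for which $r^2h$ is minimal. Put $\rho=r(E)$ and $\eta=h(E)$.

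Stability gives $\End(E)=\kk$ and $\Ext^2(E,E)=0$. By Serre duality it remains to show that every extension
\[
0\to E(-1)\to Y\to E\to0
\]
splits. The factors $Y_1\succeq\dots\succeq Y_m$ of $Y$ satisfy $E(-1)\preceq Y_i\preceq E$. Put
\[
r_i=r(Y_i)>0,\qquad h_i=h(Y_i),\qquad x_i=\mu(Y_i)-\mu(E)+\tfrac12\in[-\tfrac12,\tfrac12].
\]
Additivity gives
\[
\sum r_i=2\rho,\qquad\sum r_ix_i=0,\qquad\sum r_i(x_i^2-h_i)=2\rho\,(\tfrac14-\eta).
\]
We have $\sum r_i|x_i|\le\rho$, and the positive and the negative $x_i$ contribute equally to this sum. Hence $r_i|x_i|\le\rho/2$ for each $i$.

We claim that $h_i\ge4\eta x_i^2$. This is clear if $h_i\ge\frac14$. Otherwise the choice of $E$ gives $r_i^2h_i\ge\rho^2\eta\ge4r_i^2x_i^2\eta$. It follows that
\[
2\rho\,(\tfrac14-\eta)=\sum r_i(x_i^2-h_i)\le(1-4\eta)\sum r_ix_i^2\le(1-4\eta)\,\frac\rho2.
\]
The two ends agree and $1-4\eta>0$. So $|x_i|=\frac12$ and $h_i=\eta$ for all $i$. In particular $x_1=\frac12$ and $p_{Y_1}=p_E$. The subobject $Y_1$ is then not contained in $E(-1)$. Hence $Y_1\to E$ is nonzero, so it is an isomorphism, and the extension splits.
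\end{proof}

\subsection{Rigid Objects}
We call $F\in\cC$ \emph{rigid} if $\Ext^1(F,F)=0$, and we put $\varepsilon(F)=\hom(F,F)-\ext^2(F,F)$.

\begin{lemma}\label{lem:rigid}
If $F\ne0$ is rigid, then $\varepsilon(F)\ge1$. If equality holds, then $F$ is stable of positive dimension.
\end{lemma}
\begin{proof}
Consider an exact sequence $0\to A\to F\to B\to0$ with $\Hom(A,B)=0$ and $\Hom(A,B(-1))=0$. The second condition means $\Ext^2(B,A)=0$. There is a spectral sequence converging to $\Ext^\bullet(F,F)$ whose first page consists of the complexes
\[
\Ext^{i-1}(A,B)\to\Ext^i(A,A)\oplus\Ext^i(B,B)\to\Ext^{i+1}(B,A).
\]
The two vanishing conditions leave no room for further differentials. As $\Ext^1(F,F)=0$, we find that $A$ and $B$ are rigid (Mukai's lemma), that the second map is surjective for $i=0$, and that the first map is injective for $i=2$. Hence
\begin{align*}
\hom(F,F)&=\hom(A,A)+\hom(B,B)+\bl BA,\\
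\ext^2(F,F)&=\ext^2(A,A)+\ext^2(B,B)+\bl AB,
\end{align*}
and so
\begin{equation}\label{eq:eps}
\varepsilon(F)=\varepsilon(A)+\varepsilon(B)+\{B,A\}.
\end{equation}

First let $A$ be the largest subobject of $F$ with $r=d=0$. It is rigid and $\bl AA=0$, so $A=0$. Thus the first factor $U\subset F$ has positive dimension.

Now take $A$ as in Lemma \ref{lem:isotypic}, built from $n\ge1$ copies of $U$. The two vanishing conditions hold by that lemma and because $U(-1)\prec U$. Since $A$ is rigid and $\Ext^2(A,A)=0$, the number $\varepsilon(A)=\hom(A,A)=n^2\bl UU$ is at least $n^2$. The factors of $B$ have slope at most $\mu(A)$, so $\{B,A\}\ge0$. Both claims follow from \eqref{eq:eps} by induction on the number of factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exc}(2)--(4)]
(2) Let $X$ be exceptional, and put $H=\bigoplus_iH^i(X)$. The spectral sequence
\[
E_2^{p,q}=\bigoplus_i\Ext^p(H^i(X),H^{i+q}(X))\Longrightarrow\Hom(X,X[p+q])
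\]
has three columns, and the identity survives in the column $p=0$. So $H$ is rigid, and $d_2:\Hom(H,H)\to\Ext^2(H,H)$ is surjective with one-dimensional kernel. Thus $\varepsilon(H)=1$, and Lemma \ref{lem:rigid} applies.

(3) The object $L=L_AB$ is exceptional, so by (2) it has a single cohomology object, which is stable. We have $H^1(L)=\Ext^2(A,B)\otimes A$ and an exact sequence
\[
0\to H^{-1}(L)\to\Hom(A,B)\otimes A\to B\to H^0(L)\to\Ext^1(A,B)\otimes A\to0.
\]
If $\Hom(A,B)=0$, then $H^0(L)\ne0$, so $\Ext^2(A,B)=0$.

If $\Hom(A,B)\ne0$, then $A\prec B$, and $\ext^2(A,B)=\hom(B,A(-1))=0$. Suppose that also $\Ext^1(A,B)\ne0$. Then $H^0(L)\ne0$, so the evaluation map is injective. Its cokernel $Q$ is nonzero, and $Q\succ B\succ A$. Hence $Q$ destabilizes $H^0(L)$, a contradiction.

(4) If $A$ and $B$ have the same class, then $\bl AB=1$ and $\Ext^2(A,B)=0$. So there is a nonzero map $A\to B$, and it is an isomorphism.
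\end{proof}

\section{The Full Exceptional Sequence}\label{sec:full}

We now pass from one exceptional object to a full sequence.

\begin{theorem}\label{thm:full}
Let $E\in\cC$ be an exceptional object with $\delta r(E)^2\ge5$.
\begin{enumerate}
\item Every exceptional sequence containing $E$ extends to a full one.
\item $E^\perp\cong D^b(\operatorname{mod}\kk Q)$ for a finite acyclic quiver $Q$.
\item A shift of $E$ is the last member of a full strong exceptional sequence.
\end{enumerate}
\end{theorem}

Together with Theorem \ref{thm:exc}(1), this gives the following.

\begin{corollary}\label{cor:five}
If $\delta\ge5$, then $\cD$ has a full strong exceptional sequence.
\end{corollary}

We fix $E$, which is stable by Theorem \ref{thm:exc}(2). We put $N=\delta r(E)^2$ and $\bar d=d/\delta-\mu(E)\,r$, so that
\begin{equation}\label{eq:N}
r(E)\,\{E,v\}=N\bar d(v).
\end{equation}
In this section, slope means $\bar d/r$. Thus $E$ has slope $0$.

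\subsection{Restricting t-Structures}
A torsion pair $(\cT,\cF)$ in $\cC$ has a \emph{tilt}, which is the heart of a bounded t-structure on $\cD$ \cite{HRS}. It consists of the complexes $X$ with $H^{-1}(X)\in\cF$, $H^0(X)\in\cT$ and no other cohomology. The symbol $H^i$ always refers to $\cC$. The next observation is taken from \cite[\S4]{BLMS}.

\begin{lemma}\label{lem:restrict}
If $E\in\cT$ and $E(-1)\in\cF$, then the tilted t-structure restricts to $E^\perp$. If $E(1)\in\cT$ and $E\in\cF$, then it restricts to ${}^\perp E$.
\end{lemma}
\begin{proof}
In the first case, $E$ and $E(-1)[1]$ lie in the tilt. By Serre duality, $\Hom(E,Y[i])=0$ for $Y$ in the tilt and $i\ne0,1$. So the spectral sequence which computes $\Hom^\bullet(E,X)$ from the tilted cohomology of $X$ degenerates. If $X\in E^\perp$, then all its tilted cohomology objects lie in $E^\perp$. The second case follows because ${}^\perp E=E(1)^\perp$.
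\end{proof}

For $\beta\in\mathbb R$, let $\cT_\beta$ and $\cF_\beta$ consist of the objects whose factors all have slope $>\beta$ and $\le\beta$ respectively. Let $\cC_\beta$ be the tilt. Then
\begin{equation}\label{eq:pos}
\bar d-\beta r\ge0\quad\text{on }\cC_\beta.
\end{equation}
For $-1<\beta<0$, the category $\cH_\beta=\cC_\beta\cap E^\perp$ is a heart in $E^\perp$.

\subsection{A Vanishing Theorem}
The following proposition is where the bound on the degree enters.

\begin{proposition}\label{prop:van}
Let $0<a,b<1$ with $\frac1a+\frac1b<N$. If $X\in\cC_a\cap{}^\perp E$ and $Y\in\cC_{-b}\cap E^\perp$, then $\Hom(X[i],Y)=0$ for all $i\ge0$.
\end{proposition}
\begin{proof}
\textbf{Step 1: two more hearts.}
Let $\cT'$ and $\cF'$ consist of the objects whose factors are all $\succ E$ and all $\preceq E$ respectively. Let $\cT''$ consist of the objects having a subobject in $\cT'$ with quotient $E^m$ for some $m\ge0$, and let $\cF''=\{F\in\cF':\Hom(E,F)=0\}$. By Lemma \ref{lem:isotypic} and the rigidity of $E$, every $F\in\cF'$ has a subobject $E^m$ with quotient in $\cF''$. So $(\cT'',\cF'')$ is also a torsion pair, and
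\[
\cT_a\subset\cT'\subset\cT''\subset\cT_{-b}.
\]
Let $\cC'$ and $\cC''$ be the tilts. By Lemma \ref{lem:restrict}, $\cH'=\cC'\cap{}^\perp E$ is a heart in ${}^\perp E$, and $\cH''=\cC''\cap E^\perp$ is a heart in $E^\perp$.

\smallskip
\textbf{Step 2: $L_E\cH'=\cH''$.}
We first show that $E$ is simple in $\cC''$. Let $U\to E$ be a monomorphism in $\cC''$. Then $U\in\cT''$, and the kernel in $\cC$ lies in $\cF''$. The map kills the $\cT'$-part of $U$, so it factors through a quotient $E^m$. Hence it is zero or surjective in $\cC$, and in both cases its kernel lies in $\cT''$. So the kernel vanishes, and $U$ is $0$ or $E$. As $E$ is rigid, the objects $E^m$ form a Serre subcategory of $\cC''$.

Let $W\in\cH'$. By Step 1 applied to $H^{-1}(W)$, there is a triangle $E^m[1]\to W\to W''$ with $W''\in\cC''$. The triangle defining $L_EW$ now shows that the $\cC''$-cohomology objects of $L_EW$ in nonzero degrees are sums of copies of $E$. They lie in $E^\perp$, so they vanish. Thus $L_E\cH'\subset\cH''$, and both sides are hearts in $E^\perp$.

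\smallskip
\textbf{Step 3: the estimate.}
The $\cC'$-cohomology of $X$ lies in degrees $\le0$, and the $\cC''$-cohomology of $Y$ lies in degrees $\ge0$. Let $X_0\in\cH'$ and $Y_0\in\cH''$ be these cohomology objects in degree zero. Then $H^0(X_0)=H^0(X)\in\cT_a$ and $H^{-1}(Y_0)=H^{-1}(Y)\in\cF_{-b}$. By Step 2, the space $\Hom(X[i],Y)=\Hom(L_EX[i],Y)$ vanishes for $i>0$, and equals $\Hom(L_EX_0,Y_0)$ for $i=0$.

Let $I$ be the image in $\cH''$ of a map $L_EX_0\to Y_0$. By Step 2 we have $I=L_EI'$, where $I'$ is a quotient of $X_0$ in $\cH'$. Then $H^0(I')$ is a quotient of $H^0(X_0)$, and $H^{-1}(I')\in\cF'\subset\cF_a$. So $I'\in\cC_a$. Dually, $H^{-1}(I)\subset H^{-1}(Y_0)$ gives $I\in\cC_{-b}$.

Put $x=\bar d(I')$. We have $x\ge0$ because $I'\in\cC'$. Since $\bl{I'}E=0$, we have $[I]=[I']-\{E,I'\}[E]$, and in particular $\bar d(I)=x$. By \eqref{eq:pos}, $r(I')\le x/a$ and $-r(I)\le x/b$. Now \eqref{eq:N} gives
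\[
Nx=r(I')-r(I)\le\Big(\frac1a+\frac1b\Big)x.
\]
Hence $x=0$, and then $0\le r(I)=r(I')\le0$.

Finally $\bar d(H^0(I))\ge0$ because $H^0(I)\in\cT''$, while $\bar d(H^{-1}(I))<0$ unless $H^{-1}(I)=0$. So $I$ is an object of $\cC$ with $r=d=0$. As $\bl EI=0$, \eqref{eq:points} gives $I=0$.
\end{proof}

\begin{lemma}\label{lem:heart}
There is a heart $\cH$ in $E^\perp$ such that $\Hom(A,B[i])=0$ for $A,B\in\cH$ and $i\ge2$, and such that some rational linear combination $\lambda$ of $r$ and $d$ is positive on all nonzero objects of $\cH$.
\end{lemma}
\begin{proof}
Since $N>4$, there is an open interval $J\subset(-1,0)$ around $-\frac12$ such that $\frac1{1+\gamma}+\frac1{-\beta}<N$ for all $\beta,\gamma\in J$. The space $\Hom(A,B[i])$ is dual to $\Hom(B(1)[i-2],A)$. So Proposition \ref{prop:van} gives
\begin{equation}\label{eq:her}
\Hom(A,B[i])=0\qquad(A\in\cH_\beta,\ B\in\cH_\gamma,\ \beta,\gamma\in J,\ i\ge2).
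\end{equation}

Choose rational numbers $\beta_0<\dots<\beta_n$ in $J$ with $n>\rk\Lambda$. Suppose that $\cH_{\beta_{j-1}}\ne\cH_{\beta_j}$ for every $j$. Take an object of $\cH_{\beta_{j-1}}$ which is not in $\cH_{\beta_j}$. Its $\cC_{\beta_j}$-cohomology in degree 1 is $F_j[1]$, where $F_j\in\cC\cap E^\perp$ is nonzero and its factors have slopes in $(\beta_{j-1},\beta_j]$. We have $F_j[1]\in\cH_{\beta_n}$ and $F_l\in\cH_{\beta_0}$, so \eqref{eq:her} gives $\Ext^i(F_j,F_l)=0$ for $i\ge1$ and all $j,l$. Also $\Hom(F_j,F_l)=0$ for $j>l$. The Gram matrix of the $F_j$ is therefore triangular with positive diagonal. This contradicts $n>\rk\Lambda$.

So there are rational $\beta<\gamma$ in $J$ with $\cH_\beta=\cH_\gamma=:\cH$. Put $\lambda=\bar d-\frac12(\beta+\gamma)r$. For $X\in\cH$ we have $H^{-1}(X)\in\cF_\beta$ and $H^0(X)\in\cT_\gamma$. Hence $\lambda(X)>0$, unless $X$ is an object of $\cC$ with $r=d=0$. In that case $X=0$ by \eqref{eq:points}.
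\end{proof}

By the first property, every object of $E^\perp$ is the direct sum of the shifts of its $\cH$-cohomology objects. By the second, every object of $\cH$ has finite length.

\subsection{Proof of Theorem \ref{thm:full}}
The next argument is of the kind used by Reiten and Van den Bergh for hereditary categories \cite{RV}.

\begin{lemma}\label{lem:simples}
Let $\cA$ be the right orthogonal of an exceptional sequence containing $E$. Then $\cB=\cH\cap\cA$ is a heart in $\cA$, and its simple objects, suitably ordered, form a full exceptional sequence in $\cA$.
\end{lemma}
\begin{proof}
The subcategory $\cA\subset E^\perp$ is closed under summands. So it contains the $\cH$-cohomology of its objects, and $\cB$ is a heart of finite length. Moreover $\cA$ is admissible and has a Serre functor $S_\cA$. Assume $\cA\ne0$. We claim that $\cB$ has a nonzero projective object.

If $X\in\cB$ is indecomposable, then so is $S_\cA X$, and $\Hom(X,S_\cA X)\ne0$. Hence $S_\cA X$ lies in $\cB$ or in $\cB[1]$. In the first case $X$ is projective, by Serre duality. So if the claim fails, then $\tau=S_\cA[-1]$ maps $\cB$ into itself, hence onto itself. It then permutes the simple objects, and for simple $U,U'$ we have
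\[
\bl U{U'}=\hom(U,U')-\hom(U',\tau U).
\]
An infinite $\tau$-orbit would give unitriangular Gram matrices of every size, which is impossible in $\Lambda$. The sum $\Sigma$ of a finite orbit satisfies $\bl-\Sigma=0$ on $\cA$, and hence on $\cD$ by admissibility. This contradicts $\lambda(\Sigma)>0$, and the claim follows.

Since $\cB$ is hereditary, a simple subobject $U$ of a projective object is projective. Thus $U$ is exceptional, and $U^\perp\cap\cB$ consists of the objects without composition factor $U$. Its simple objects are the other simple objects of $\cB$. We put $U$ in front of the given sequence and repeat. The process stops, because exceptional sequences have length at most $\rk\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
Part (1) follows from Lemma \ref{lem:simples}.

For (2), let $(U_1,\dots,U_n)$ be the full exceptional sequence in $E^\perp$ formed by the simple objects of $\cH$. Let $(P_n,\dots,P_1)$ be the dual sequence, for which $\Hom^\bullet(P_i,U_j)$ is $\kk$ in degree zero if $i=j$, and zero otherwise. Then $\Hom(P_i,X[l])=0$ for $X\in\cH$ and $l\ne0$. The indecomposable object $P_i$ lies in a shift of $\cH$, so it is a projective object of $\cH$. Thus $P=\bigoplus P_i$ is a projective generator of $\cH$ and a tilting object of $E^\perp$. The algebra $\End(P)$ is basic and hereditary, so it is a path algebra $\kk Q$. Now (2) follows from \cite{Keller}.

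For (3), complete a nonzero map $E\to SE$ to a triangle $W\to E\to E(-1)[2]$. Then $W\in E^\perp$, and $\Hom^\bullet(X,W)=\Hom^\bullet(X,E)$ for all $X\in E^\perp$. Since $\Hom(E(-1)[i],E)=0$ for $i>0$, we get $\End(W)=\Hom(W,E)=\End(E)=\kk$. So $W$ is indecomposable, and $W[l]\in\cH$ for some $l$. Then $(P_n,\dots,P_1,E[l])$ is full and strong.
\end{proof}

\section{Surfaces of the Fourth Type}

In this section we prove the classification.

\begin{theorem}\label{thm:fourth}
\begin{enumerate}
\item For each $f:\PP^1\to\PP^1$ of degree 4, $\cC_f$ is a noncommutative Del Pezzo surface whose lattice $\Lambda$ is of the fourth type.
\item Every noncommutative Del Pezzo surface whose lattice $\Lambda$ is of the fourth type is equivalent to some $\cC_f$.
\item Every exceptional sequence in $D^b(\cC_f)$ extends to a full one.
\item Every full exceptional sequence in $D^b(\cC_f)$ is obtained from \eqref{eq:std} by mutations and shifts.
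\end{enumerate}
\end{theorem}

\subsection{The Lattice}
Let $(e_1,\dots,e_4)$ be a basis with Gram matrix $M$. Put
\[
u=e_2-e_1,\qquad w=e_2-2e_3,\qquad p=e_4-e_3-2u.
\]
Then $(e_3,u,w,p)$ is again a basis. The forms $r=(2,2,1,1)$ and $d=(-1,0,0,2)$, given by their values on the $e_i$, satisfy the first line of \eqref{eq:skew}. Moreover $\bl vp=\bl pv=r(v)$ for all $v$. So $sp=p$, and $r$ is $s$-invariant. Up to a common sign, these forms therefore serve as the $r$ and $d$ of \eqref{eq:skew}. The classes $u,w,p$ span $\ker r$, and
\begin{equation}\label{eq:form}
d(z)=x,\qquad\bl zz=y(2x+5y)\qquad\text{for }z=xu+yw+np.
\end{equation}
For such $z$, formula \eqref{eq:RR} gives $z(1)=z+d(z)p$. Also $\bl{e_3(1)-e_3}z=-d(z)$, which gives
\begin{equation}\label{eq:K}
e_3(1)-e_3\equiv5u-w\pmod p,\qquad\delta=5.
\end{equation}

\begin{lemma}\label{lem:noorb}
A noncommutative Del Pezzo surface of the fourth type has no orbifold points.
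\end{lemma}
\begin{proof}
Objects of dimension zero have finite length, since $\bl{\sO}-$ is positive on them. A simple one $F$ has class $yw+np$, and
\[
5y^2=\bl FF\le\hom(F,F)+\hom(F,F(-1))\le2.
\]
So $y=0$.
\end{proof}

\subsection{The $\PP^1$-Bundles of Rank $(4,1)$}
With Section \ref{sec:bound} in mind, we allow $f:Y\to\PP^1$ to be a morphism of degree 4 from a smooth connected projective curve of genus $g\le1$. Let $\cE={}_f(\cO_Y)_{\mathrm{Id}}$ and $\mathbb S=\mathbb S(\cE)$, and let $\cC_f$ be the category of noetherian objects of $\Proj\mathbb S$. Put $X_m=\PP^1$ for $m$ even and $X_m=Y$ for $m$ odd. We use the following results from \cite[Theorems 3.1, 4.1, 4.4, Lemmas 4.6, 5.3, and their proofs]{TP}. In them $G$ is a coherent sheaf.
\begin{itemize}
\item[(i)] $\Proj\mathbb S$ is locally noetherian, and is generated by the noetherian objects $\Pi_m^*G$. The functors $\Pi_m^*$ are exact. Their right adjoints $\Pi_{m*}$ have cohomological dimension at most 1, and the $R^i\Pi_{m*}$ map $\cC_f$ to $\coh X_m$.
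\item[(ii)] $R\Pi_{m*}\Pi_n^*G=G\otimes\mathbb S_{n,m}$ for $m\ge n-1$. This is $0$ for $m=n-1$, it is $G$ for $m=n$, and it is $f^*G$ for $(n,m)=(0,1)$.
\item[(iii)] There are exact sequences $0\to\Pi_{m+2}^*G\to\Pi_{m+1}^*(G\otimes\cE^{*m})\to\Pi_m^*G\to0$.
\end{itemize}

\begin{lemma}\label{lem:serre}
Let $\cD_m=\Pi_m^*D^b(X_m)$. Then $D^b(\cC_f)=\langle\cD_{m+1},\cD_m\rangle$ is a semiorthogonal decomposition. This category is $\Ext$-finite and satisfies \textup{(D1)}, with
\[
(\Pi_m^*G)(-1)\cong\Pi_{m+2}^*(G\otimes\omega_{X_m}).
\]
\end{lemma}
\begin{proof}
By (i) and (ii), $\Pi_m^*$ is fully faithful on $D^b(X_m)$ and has a right adjoint, and $\Hom^\bullet(\cD_m,\cD_{m+1})=0$. An object right orthogonal to $\cD_m$ and $\cD_{m+1}$ is right orthogonal to all $\cD_n$ by (iii), so it is zero by (i). This gives the decomposition. $\Ext$-finiteness follows from (i). Both components are saturated, so there is a Serre functor $S$ \cite{BK}.

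For $F\in D^b(\cC_f)$ put $F'=R\Pi_{m*}F$. The cone of $\Pi_m^*F'\to F$ lies in $\cD_{m+1}$. Using semiorthogonality, (iii) and Serre duality on $X_m$, we get
\begin{align*}
\Hom(F,\Pi_{m+2}^*(G\otimes\omega)[2])&=\Hom(\Pi_m^*F',\Pi_{m+2}^*(G\otimes\omega)[2])\\
&=\Hom(\Pi_m^*F',\Pi_m^*(G\otimes\omega)[1])=\Hom(\Pi_m^*G,F)^*,
\end{align*}
naturally in $F$. This proves the formula. So $S[-2]$ permutes the objects $\Pi_m^*G$. By (i), a complex $F$ lies in degrees $\ge0$ if and only if $\Hom(\Pi_m^*G,F[i])=0$ for all $m$, $G$ and $i<0$. Hence $S[-2]$ preserves the standard t-structure.
\end{proof}

\begin{lemma}\label{lem:ample}
For each nonzero $F\in\cC_f$ there is an integer $a$ such that
\[
\bl{\Pi_0^*\cO(-a)}{F(j)}>0\qquad\text{for }j\gg0.
\]
If $g=0$, then one can take $a=0$.
\end{lemma}
\begin{proof}
Write $F$ as a quotient of a finite sum $\bigoplus\Pi_n^*G_n$. By (i) and (ii), $R^1\Pi_{m*}F=0$ for $m\gg0$. The same holds for the kernel of this surjection, which is again noetherian. So $F_m=\Pi_{m*}F$ is a quotient of $\bigoplus G_n\otimes\mathbb S_{n,m}$ for $m\gg0$. By (iii), $F_m\ne0$ implies $F_{m+1}\ne0$. Hence $F_m\ne0$ for $m\gg0$.

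The functor $-\otimes\cE^{*2i}$ is $f^*$ followed by tensoring with a line bundle. So $G\otimes\mathbb S_{2i,2i+2}$ is the cokernel of the unit $G\to f_*f^*G$. This cokernel is $G\otimes\cV$, where $\cV=f_*\cO_Y/\cO_{\PP^1}$. The bundle $\cV$ has rank 3, with $h^0=0$ and $h^1=g$. Therefore
\[
\cV\otimes\cO(2)=\cO(1)^{\oplus(3-g)}\oplus\cO^{\oplus g}.
\]
As $\mathbb S$ is generated in degree one, there are an integer $j_0$ and a coherent sheaf $G$ such that $F_{2j}$ is a quotient of $G\otimes\cV^{\otimes(j-j_0)}$ for all $j\ge j_0$. So if $a$ is large, then $F_{2j}\otimes\cO(a+2j)$ is nonzero and globally generated for all $j\gg0$. If $g=0$, then this holds for every $a$. By Lemma \ref{lem:serre},
\[
\bl{\Pi_0^*\cO(-a)}{F(j)}=\bl{\Pi_{2j}^*\cO(-a-2j)}F=\chi(F_{2j}\otimes\cO(a+2j))>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fourth}(1)]
By \cite[Theorem 5.1]{TP}, the sequence \eqref{eq:std} gives a basis of $\Lambda$ with Gram matrix $M$. This gives (D2). Conditions (D1) and (D3), with $\sO=\Pi_0^*\cO$, follow from Lemmas \ref{lem:serre} and \ref{lem:ample} and from \eqref{eq:RR}.
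\end{proof}

\subsection{Recovering the Morphism}

\begin{proof}[Proof of Theorem \ref{thm:fourth}(2)]
By Lemma \ref{lem:noorb} and Corollary \ref{cor:five}, there is a full exceptional sequence $(E_1,\dots,E_4)$. By the theorem of \cite{TV} quoted in the introduction, we may assume that its Gram matrix is $M$. Its ranks are then $\pm(2,2,1,1)$. After shifting all members by one if necessary, they are positive. By Theorem \ref{thm:exc}(2), further even shifts bring all $E_i$ into $\cC$. The entries of $M$ are nonnegative, so the sequence is strong by Theorem \ref{thm:exc}(3).

Thus there is an equivalence $\iota:D^b(\PP^1)\to\langle E_1,E_2\rangle$ with $\iota\cO=E_1$ and $\iota\cO(1)=E_2$. Let $\pi:\cD\to D^b(\PP^1)$ be its right adjoint. If $G\in\langle E_3,E_4\rangle$ is exceptional, then $(\iota\cO(j),G)$ is an exceptional pair for every $j$. So Theorem \ref{thm:exc}(2) and (3) give
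\[
\bl{\iota\cO(j)}G=0\quad\Longrightarrow\quad\pi G\in\cO(j)^\perp=\langle\cO(j-1)\rangle.
\]
For $G=E_3$, $E_4$ and $L_{E_3}E_4$, the number $\bl{\iota\cO(j)}G$ equals $1-j$, $5-j$ and $3+j$ respectively. Since the sequence is strong, we conclude that
\[
\pi E_3=\cO,\qquad\pi E_4=\cO(4),\qquad\pi L_{E_3}E_4\in\langle\cO(-4)\rangle.
\]
Put $V=\Hom(E_3,E_4)$. The cokernel of the induced map $V\otimes\cO\to\cO(4)$ is $H^0(\pi L_{E_3}E_4)$. It is both a quotient of $\cO(4)$ and a sum of copies of $\cO(-4)$, so it vanishes. Hence $V$ is a base point free pencil of binary quartics, and it defines a morphism $f:\PP^1\to\PP^1$ of degree 4.

For $i=1,2$ we have $\Hom(E_i,E_j)=\Hom(\cO(i-1),\pi E_j)$, compatibly with composition. So $\End(\bigoplus E_i)$ is determined by the map $V\to H^0(\cO(4))$. By (ii), the sequence \eqref{eq:std} in $\cC_f$ gives the same map. Tilting \cite{Keller} now yields an equivalence $\Phi:\cD\to D^b(\cC_f)$ which takes $(E_1,\dots,E_4)$ to \eqref{eq:std}.

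It remains to compare the hearts. Let $F\in\cC$ be nonzero. For $n\gg0$ we have $\bl{E_3}{F(n)}>0$, and $\ext^2(E_3,F(n))=\hom(F(n+1),E_3)=0$ by stability. So $\Hom(E_3(-n),F)\ne0$. Therefore a complex $X$ lies in degrees $\ge0$ if and only if $\Hom(E_3(n),X[i])=0$ for all $n$ and all $i<0$. By part (1), the same description holds in $D^b(\cC_f)$. As $\Phi$ commutes with the Serre functors, it preserves the t-structures and restricts to an equivalence $\cC\cong\cC_f$.
\end{proof}

\subsection{All Exceptional Sequences}
We now let $e_1,\dots,e_4$ be the classes of \eqref{eq:std}.

\begin{proof}[Proof of Theorem \ref{thm:fourth}(3)]
We may assume that the members lie in $\cC_f$. If one of them has positive rank, then Theorem \ref{thm:full}(1) applies. By \eqref{eq:form} and the positivity of $d$, an exceptional object of $\cC_f$ of rank zero has class $2u-w$ modulo $p$. Any two such objects have Euler pairing 1. So we are left with a sequence consisting of one object $A$ of rank zero.

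The mutations
\begin{multline*}
(e_1,e_2,e_3,e_4)\to(e_1,e_3,e_2,e_4)\to(e_3,e_1-e_3,e_2,e_4)\\
\to(e_3,2u-w,e_1-e_3,e_4)
\end{multline*}
show that some $A_0\in\cC_f$ of rank zero belongs to a full exceptional sequence. So does each of its twists. Twisting adds $2p$ to the class, so we may assume that $[A]$ is $[A_0]$ or $[A_0]+p$. In the second case $A(-1)\prec A_0\prec A$. Then $\Hom(A,A_0)=\Ext^2(A,A_0)=0$, which contradicts $\bl A{A_0}=1$. Hence $A\cong A_0$ by Theorem \ref{thm:exc}(4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fourth}(4)]
As in the proof of (2), we may assume that the given sequence lies in $\cC_f$ and has Gram matrix $M$. Its classes are $\phi(e_i)$ for an isometry $\phi$ of $\Lambda$ which preserves $r$.

Such an isometry fixes $p$ and preserves $d$ on $\ker r$. On $\ker r/\Z p$ it therefore fixes $5u-w$, which represents the form $-d$, and it maps $w$ to $\pm w$. The minus sign would send $u$ to $u-\frac25w$. So $\phi$ is the identity on $\ker r/\Z p$.

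Put $z=\phi(e_3)-e_3$. The class of $z$ modulo $p$ determines $\phi$. Indeed, the coefficient of $p$ in $z$ is fixed by $\bl{\phi e_3}{\phi e_3}=1$, and for $v\in\ker r$ the coefficient of $p$ in $\phi(v)$ is fixed by $\bl{\phi e_3}{\phi v}=\bl{e_3}v$. The first of these equations reads
\[
2\bl{e_3}z-d(z)+\bl zz=0.
\]
By \eqref{eq:form}, $z\equiv xu+yw\pmod p$ with $x+y$ even. Hence $z\equiv2au+b(5u-w)\pmod p$ for some $a,b\in\Z$.

The sequence
\[
\big(\Pi_1^*\cO(4a),\ \Pi_1^*\cO(4a+1),\ \Pi_0^*\cO(a),\ \Pi_0^*\cO(a+1)\big)
\]
has Gram matrix $M$ by (ii). Up to shifts, it arises from \eqref{eq:std} by mutating the first two members and the last two members. Its twist by $(b)$ arises in the same way, because the Serre functor acts on a full exceptional sequence by a composition of mutations. By \eqref{eq:K}, the third member of the twisted sequence has class $e_3+2au+b(5u-w)$ modulo $p$. So the twisted sequence has the same classes as the given one, and we conclude by Theorem \ref{thm:exc}(4).
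\end{proof}

\section{Noether's Formula and the Bound on the Degree}\label{sec:bound}

\begin{theorem}\label{thm:noether}
Let $\cC$ be a noncommutative Del Pezzo surface of degree $\delta\ge5$ without orbifold points. Then either $\delta+\rk\Lambda=12$, or $\cC\cong\cC_f$ for some $f:\PP^1\to\PP^1$ of degree 4.
\end{theorem}

We use the approach to the number 12 in \cite{PR}. Let $\Gamma$ be the preimage of $\SL_2(\Z)$ in the universal cover of $\SL_2(\mathbb R)$. It acts by increasing maps on the line of arguments of nonzero vectors. For a nonzero $v\in\Z^2$ with argument $\theta$, let $T_v\in\Gamma$ be the lift of $x\mapsto x-\det(v,x)v$ which fixes $\theta+\pi\Z$ pointwise. It moves each point by an amount in $[0,\pi)$, and $T_{mv}=T_v^{m^2}$. The group $\Gamma$ is the braid group on three strands. Its abelianization $\Gamma\to\Z$ sends $T_v$ to $1$ for primitive $v$, and sends the translation by $2\pi$ to $12$.

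\begin{proof}
Take $E$ as in Theorem \ref{thm:exc}(1). Let $(U_1,\dots,U_n,U_{n+1}=E)$ be the full exceptional sequence of Lemma \ref{lem:simples}, where $U_1,\dots,U_n$ are the simple objects of $\cH$. The vector $v_i=(r(U_i),d(U_i))$ is nonzero. Let $m_i\ge1$ be the greatest common divisor of its entries.

On $\Lambda$ we have $s=t_1\cdots t_{n+1}$, where $t_i(x)=x-\{U_i,x\}[U_i]$. Indeed, the product sends $x$ to $x'=x-\sum c_j[U_j]$ with $c_i=\{U_i,x\}-\sum_{j>i}c_j\bl{U_i}{U_j}$, and so $\bl{U_i}{x'}=\bl x{U_i}$ for all $i$. By \eqref{eq:skew}, $s$ acts on $(r,d)$ in the same way as $T_{(0,1)}^{-\delta}$. Hence
\[
T_{(0,1)}^{\delta}\,T_{v_1}\cdots T_{v_{n+1}}
\]
is the translation by $2\pi k$ for some $k\in\Z$, and $12k=\delta+\sum m_i^2$.

The vectors $v_1,\dots,v_n$ lie in the half plane $\lambda>0$, and $\det(v_i,v_j)=-\ext^1(U_i,U_j)\le0$ for $i<j\le n$. So they have arguments $\theta_n\le\dots\le\theta_1<\theta_n+\pi$. Given $\theta$, choose $l\in\Z$ with $\theta\le\theta_n+l\pi<\theta+\pi$. By descending induction on $i$, we have $T_{v_i}\cdots T_{v_n}(\theta)\le\theta_i+l\pi$. Thus $T_{v_1}\cdots T_{v_n}$ moves each point by less than $2\pi$, and $T_{v_1}\cdots T_{v_{n+1}}$ moves each point by less than $3\pi$. The latter product moves the argument $\pi/2$ by exactly $2\pi k$. So $k=1$, that is,
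\[
\delta+\sum_{i=1}^{\rk\Lambda}m_i^2=12.
\]

If all $m_i$ equal 1, we are done. Otherwise $\delta\ge5$ and $\rk\Lambda\ge3$ leave only $(\rk\Lambda,\delta)=(3,6)$ or $(4,5)$. A lattice of rank 3 with an exceptional basis and with $s\ne1$ unipotent is that of $\PP^2$, by Markov's theorem (see \cite[\S1]{TV}), and so it has degree 9. Hence $\rk\Lambda=4$ and $\delta=5$. Then $\Lambda$ is of the fourth type, and Theorem \ref{thm:fourth}(2) applies.
\end{proof}

Finally, the construction of \cite{TP} itself shows that the bound in Corollary \ref{cor:five} is optimal.

\begin{proposition}\label{prop:four}
Let $Y$ be an elliptic curve, and let $f:Y\to\PP^1$ have degree 4. Then $\cC_f$ is a noncommutative Del Pezzo surface of degree 4 without orbifold points, and $D^b(\cC_f)$ has no full exceptional sequence.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:serre}, (D1) holds and $K_0(\cC_f)=K_0(Y)\oplus\Z^2$. This group contains the nonzero divisible group $\operatorname{Pic}^0(Y)$, so there is no full exceptional sequence.

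Let $e_1,u,e_3,e_4$ be the classes of $\Pi_1^*\cO_Y$, $\Pi_1^*\cO_{\mathrm{pt}}$, $\Pi_0^*\cO$ and $\Pi_0^*\cO(1)$. They form a basis of $\Lambda$, and by (ii) their Gram matrix is
\[
\begin{bmatrix}0&1&0&4\\-1&0&-1&-1\\0&0&1&2\\0&0&0&1\end{bmatrix}.
\]
The first line of \eqref{eq:skew} holds with $r=(2,0,1,1)$ and $d=(0,1,0,2)$. So $\ker(s-1)=\ker r\cap\ker d$. This kernel has the basis $w=e_1-2e_3$, $p=e_4-e_3-2u$, with $\bl ww=4$ and $\bl-p=r$. Thus $r$ is $s$-invariant. As $s$ also preserves $\{-,-\}$, it is unipotent, and (D2) holds. By Lemma \ref{lem:serre} and (iii), we have $e_3(-1)=e_1-8u-3e_3+2e_4$. This class has $d=-4$, so $\delta=4$.

By Lemma \ref{lem:ample} and \eqref{eq:RR}, a nonzero object has a nonzero class, with $r\ge0$, and with $d\ge0$ if $r=0$. So the objects with $r=d=0$ form a Serre subcategory. Let $F$ be such an object, of class $yw+np$. For $j\gg0$ the sheaf $\Pi_{2j*}F$ has rank $\bl{e_3-e_4}F=-2y$. Hence $y\le0$.

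Suppose that $y<0$ occurs. Take $F$ with $-y>0$ minimal, and divide it by its largest subobject with $y=0$. Then every nonzero subobject of $F$ or of $F(-1)$ has the same $y$ as $F$. So a nonzero map from $F$ to $F$ or to $F(-1)$ is injective. Its cokernel has class zero, so the map is an isomorphism. This gives $4y^2=\bl FF\le2$, a contradiction.

Every nonzero object with $r=d=0$ therefore has class $np$, and $n>0$ by Lemma \ref{lem:ample}. This proves (D3) for $\sO=\Pi_0^*\cO$, and shows that there are no orbifold points.
\end{proof}

\end{document}
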